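\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Cr{\text{\rm cr}}
\def\Real{\mathbb R}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The equality case of Hill's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill's conjecture, recently proved by OpenAI, states that the minimum number of crossings in a drawing of $K_n$ is $H(n):=\frac14\lfloor\frac n2\rfloor\lfloor\frac{n-1}2\rfloor\lfloor\frac{n-2}2\rfloor\lfloor\frac{n-3}2\rfloor$. We determine all the drawings that attain this bound. A good drawing of $K_n$ has exactly $H(n)$ crossings if and only if its rotation system comes from an oriented matroid of rank $3$ whose dual is neighborly. It follows that every crossing-minimal drawing of $K_n$ is convex, as conjectured by Balogh, Lidick\'y, and Salazar. We also extend Hill's formula to $K_n$ minus an arbitrary matching. For even $n$ this confirms a conjecture of Mohar.
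\end{abstract}

\section{Introduction}

The \emph{crossing number} $\Cr(G)$ of a graph $G$ is the least value of $\Cr(D)$, the number of crossings of $D$, over all drawings $D$ of $G$ in the plane or, equivalently, in the sphere. A drawing that attains this value is \emph{crossing-minimal}. This paper describes the crossing-minimal drawings of complete graphs.

\subsection{Our main results}

Hill conjectured~\cite{HH} that
\[
\Cr(K_n)=H(n):=\frac14\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\Bigl\lfloor\frac{n-2}2\Bigr\rfloor\Bigl\lfloor\frac{n-3}2\Bigr\rfloor .
\]
Balogh, Lidick\'y, and Salazar~\cite{BLS} showed that $\lim \Cr(K_n)/H(n)>0.985$, and in 2026 OpenAI~\cite{OpenAI} proved the conjecture. Our main result says exactly when the inequality $\Cr(D)\ge H(n)$ is strict.

The \emph{rotation system} of a drawing of $K_n$ records, for each vertex $i$, the counterclockwise cyclic order in which the edges to the other vertices leave $i$. A \emph{chirotope} on a set $V$ is an alternating map $\chi$ from ordered triples of distinct elements of $V$ to $\{\pm1\}$ with the following property: for each $i\in V$ there are vectors $p_j\in\Real^2$, $j\ne i$, such that $\chi(i,j,k)=\sgn\det(p_j,p_k)$. Up to a global sign, these are the uniform oriented matroids of rank $3$~\cite[Section 3.6]{OM}. The counterclockwise orders of the vectors $p_j$ form the rotation system \emph{induced} by $\chi$. We call $\chi$ \emph{balanced} if $\bigl|\sum_{k\ne i,j}\chi(i,j,k)\bigr|\le1$ for all $i\ne j$.

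For example, points $v_i$ in general position on the sphere define the chirotope $\sgn\det(v_i,v_j,v_k)$. It induces the rotation system of their geodesic drawing, and it is balanced when each great circle through two of the points splits the others as evenly as possible.

\begin{theorem}\label{thm:main}
Let $D$ be a good drawing of $K_n$, where $n\ge5$. Then
\[
\Cr(D)\ge H(n)+1,
\]
unless the rotation system of $D$ is induced by a balanced chirotope, in which case $\Cr(D)=H(n)$. Every balanced chirotope induces the rotation system of a good drawing, and for even $n$ distinct balanced chirotopes induce distinct rotation systems.
\end{theorem}

Balanced chirotopes are dual to neighborly oriented matroids. Thus, for even $n$, the rotation systems of crossing-minimal drawings of $K_n$, taken up to reflection, are in bijection with the uniform neighborly oriented matroids of rank $n-3$ on $n$ elements.

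A closed side $\Delta$ of a $3$-cycle in a drawing of $K_n$ is \emph{convex} if it contains every edge whose two ends it contains. The drawing is \emph{convex} if every $3$-cycle $T$ has a convex side $\Delta_T$. It is \emph{h-convex} if these sides can be chosen so that $T'\subset\Delta_T$ implies $\Delta_{T'}\subseteq\Delta_T$~\cite{AMRS}. The paper~\cite{BLS} ends with the conjecture that crossing-minimal drawings are convex. We prove this in a stronger form.

\begin{theorem}\label{thm:convex}
For $n\ge5$, every crossing-minimal drawing of $K_n$ is h-convex, and in particular convex.
\end{theorem}

The same framework gives the crossing number of every complete multipartite graph with parts of size at most two. The case $r=0$ below is Hill's formula.

\begin{theorem}\label{thm:matching}
Let $M$ be a matching with $r$ edges in $K_n$, where $n\ge5$. Then
\[
\Cr(K_n-M)=\begin{cases}
H(n)-r\binom{m-1}2&\text{if } n=2m,\\[3pt]
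H(n)-r\binom s2+\binom r2&\text{if } n=2s+1.
\end{cases}
\]
\end{theorem}

\subsection{Previous work on Hill's conjecture}

The constant $0.985$ of~\cite{BLS} was raised to $0.9899$ in~\cite{Flag}, again with flag algebras. Streltsova and Wagner~\cite{SW} proved the conjecture for spherical geodesic drawings. The proof in~\cite{OpenAI} for arbitrary drawings combines Tutte's signed crossings~\cite{Tutte} with the polynomial method. It was simplified by Balko~\cite{Balko}, extended to abstract rotation systems by Salazar~\cite{Salazar}, and extended to the independent odd crossing number by Schaefer and \v Stefankovi\v c~\cite{SS}.

Many drawings with $H(n)$ crossings are known. Wagner~\cite{Wagner} observed that the Gale duals of neighborly polytopes give such drawings, and Kyn\v cl noted that oriented matroids give $2^{\Omega(n^2)}$ of them (see the account in~\cite{Salazar}). So the fact that balanced chirotopes yield $H(n)$ crossings is essentially known. The new part of Theorem~\ref{thm:main} is that nothing else does. Aichholzer had checked by computer that crossing-minimal drawings are convex for $n\le12$ (see~\cite{BLS}). Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS} showed that a crossing-minimal drawing cannot contain a suitably isolated nonconvex $K_5$. By~\cite{ARS}, the h-convex drawings are precisely the pseudospherical ones.

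The even case of Theorem~\ref{thm:matching} was conjectured by Mohar~\cite{Mohar}, who also gave the drawings. Balko~\cite{Balko} used Hill's formula and known reductions to treat complete graphs with a single edge or a perfect matching deleted.

\subsection{An overview of our strategy}

We build on the method of~\cite{OpenAI}. Each vertex is given a real number, and polynomials in four variables are evaluated at pairs of edges. The intersection identity, and the argument that divides by a resultant, come from there; we reprove them in the form we need. We depart from~\cite{OpenAI} by keeping the contributions of the vertices in the dimension count. When the count is tight, it produces polynomials that carry information about the rotations.

For even $n$, one such polynomial shows that the two ends of an edge agree on which vertices lie to its left. For odd $n$, we use one to attach a linear operator to each face of the drawing, and we read the analogous statement off the eigenvectors. In both cases these left sides form the required chirotope.

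Section~\ref{sec:chi} collects facts about chirotopes. Section~\ref{sec:red} derives Theorems~\ref{thm:main} and~\ref{thm:convex} from two statements about rotations. Section~\ref{sec:poly} sets up the algebra, and Sections~\ref{sec:sides} and~\ref{sec:matching} contain the remaining proofs.

\section{Rotation systems and chirotopes}\label{sec:chi}

A drawing is \emph{good} if any two edges share at most one point, which is a common end or a proper crossing. Crossing-minimal drawings are good. We work on the oriented sphere and assume, after a small perturbation, that no three edges cross at one point. We use the following known facts.

\begin{itemize}
\item[(F1)] The rotation system of a good drawing of $K_4$ determines the drawing up to an orientation-preserving homeomorphism of the sphere.
\item[(F2)] A rotation system on $n\ge5$ elements comes from a good drawing if all its subsystems on five elements do~\cite{Small,Kyncl}.
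\item[(F3)] Every chirotope on at most eight elements is defined by points on the sphere~\cite{GP}.
\item[(F4)] A uniform oriented matroid of rank $d+1$ is \emph{neighborly} if each circuit has more than $\lfloor d/2\rfloor$ elements of each sign. Its positive cocircuits are then the complements of the facets of a neighborly simplicial $(d-1)$-sphere. By the Dehn--Sommerville equations, their number is the number of facets of the cyclic $d$-polytope on the same number of vertices~\cite[Sections 9.1 and 9.4]{OM}.
\end{itemize}

The next lemma is Wagner's observation, stated for chirotopes.

\begin{lemma}\label{lem:count}
Let $\chi$ be a balanced chirotope on $n\ge5$ elements. Then $\chi$ induces the rotation system of a good drawing, and every good drawing with this rotation system has $H(n)$ crossings.
\end{lemma}

\begin{proof}
The first claim follows from (F2) and (F3). Each set of four elements supports one circuit of $\chi$, up to sign. This is the sign pattern of the linear dependency among four points that realize these elements. Let $c$, $y$, $z$ count the circuits whose signs split as $2+2$, $3+1$, $4+0$, respectively. By (F1), the drawing has $c$ crossings.

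We have $\chi(i,j,k)=\chi(i,j,l)$ exactly when $k$ and $l$ have opposite signs in the circuit on $\{i,j,k,l\}$. Since $\chi$ is balanced,
\[
4c+3y=\binom n2\left[\binom{\lfloor n/2\rfloor-1}2+\binom{\lceil n/2\rceil-1}2\right].
\]
Also, every cocircuit of $\chi$ has at least $\lfloor n/2\rfloor-1$ elements of each sign. So the dual of $\chi$ is neighborly, with $d=n-4$, and (F4) gives $z=\binom{\lfloor n/2\rfloor+2}4+\binom{\lceil n/2\rceil+1}4$. Substituting in $c=(4c+3y)-3\binom n4+3z$ gives $c=H(n)$.
\end{proof}

\section{The sides of an edge: proof of Theorems~\ref{thm:main} and~\ref{thm:convex}}\label{sec:red}

Let $D$ be a good drawing of $K_n$, with vertex set $V$. For distinct vertices $i,j$, let $L(i,j)$ consist of the $\lfloor n/2\rfloor-1$ vertices that immediately follow $j$ in the rotation at $i$. Let $R(i,j)$ consist of the $\lfloor n/2\rfloor-1$ vertices that immediately precede it.

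\begin{theorem}\label{thm:even}
If $n\ge6$ is even and $\Cr(D)=H(n)$, then $L(i,j)=R(j,i)$ for all $i\ne j$.
\end{theorem}

At a vertex of even degree, each edge has an \emph{opposite} edge in the rotation. A closed trail is \emph{straight} if at every step it leaves along the edge opposite to the one on which it arrived. If $n$ is odd, the straight trails partition the edges of $K_n$.

\begin{theorem}\label{thm:odd}
If $n\ge5$ is odd and $\Cr(D)=H(n)$, then every straight trail is a cycle. Moreover, it can be directed so that $L(i,j)$ is the same set for all of its directed edges $ij$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:even} and~\ref{thm:odd}]
We know that $\Cr(D)\ge H(n)$, by~\cite{OpenAI} or by Theorem~\ref{thm:matching}. In view of Lemma~\ref{lem:count}, we need to construct a balanced chirotope when $\Cr(D)=H(n)$, and to show that it is unique for even $n$.

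Let $n$ be even. Put $\chi(i,j,k)=1$ if $k\in L(i,j)$, and $\chi(i,j,k)=-1$ otherwise. Place the neighbors of $i$, in their cyclic order, at the vertices $p_j$ of a regular $(n-1)$-gon centered at the origin. Then $\chi(i,j,k)=\sgn\det(p_j,p_k)$. In particular $\chi$ is antisymmetric in its last two arguments, and Theorem~\ref{thm:even} makes it antisymmetric in the first two. So $\chi$ is a balanced chirotope that induces the rotation system of $D$.

For uniqueness, note that in any balanced chirotope exactly $n/2-1$ of the vectors at $i$ lie to the left of $p_j$. These must be the ones that immediately follow $p_j$.

Now let $n$ be odd, and direct the straight cycles as in Theorem~\ref{thm:odd}. For a directed edge $ij$ put $\chi(i,j,k)=-\chi(j,i,k)=1$ if $k\in L(i,j)$, and $\chi(i,j,k)=-\chi(j,i,k)=-1$ otherwise. Suppose that $hi$ and $ij$ are consecutive edges of a straight cycle. Then $L(h,i)=L(i,j)=R(i,h)$, and so
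\[
\chi(i,j,k)=1\iff k\in L(i,j),\qquad \chi(i,h,k)=1\iff k\in L(i,h)\cup\{j\}.
\]
Place the neighbors of $i$ at the vertices of a regular $(n-1)$-gon, and perturb each opposite pair $h,j$ as above so that $\det(p_h,p_j)>0$. These vectors realize $\chi(i,\cdot,\cdot)$. Thus $\chi$ is again a balanced chirotope that induces the rotation system of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
A crossing-minimal drawing is good and has $H(n)$ crossings, so its rotation system is induced by a chirotope $\chi$. For a $3$-cycle $T=ijk$ with $\chi(i,j,k)=1$, let $\Delta_T$ be the side to the left of the directed cycle $ijk$. In a geodesic drawing this is the smaller side of the spherical triangle, and these sides witness h-convexity.

Each condition in the definition of h-convexity involves at most six vertices. It depends only on which edges cross, and on which vertices lie to the left of which directed $3$-cycles. By (F1), this information is determined by the rotation system. By (F3), on any six vertices it is the same as in a geodesic drawing with chirotope $\chi$. Hence all the conditions hold.
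\end{proof}

\section{Polynomials and drawings}\label{sec:poly}

In this section $M$ is a matching in $K_n$, possibly empty, and $D$ is a good drawing of $K_n-M$. If $i$ is matched, $i'$ denotes its partner. Let $X$ be the set of ordered pairs of edges that cross in $D$.

Choose algebraically independent real numbers $t_i$, $i\in V$. For $U\subseteq V$ and $i\ne j$, put
\[
\pi_U(x)=\prod_{v\in U}(x-t_v),\qquad w_i=\frac1{\pi_{V-i}(t_i)},\qquad
\lambda_{ij}=w_iw_j(t_j-t_i)=\frac{w_i}{\pi_{V-i-j}(t_j)} .
\]
Note that $\lambda_{ji}=-\lambda_{ij}\ne0$. Let $P_a$ be the space of real polynomials in one variable of degree at most $a$. Lagrange interpolation gives
\begin{equation}\label{eq:lag}
\sum_{i}w_ih(t_i)=0\quad(h\in P_{n-2}),\qquad\quad \sum_{j\ne i}\lambda_{ij}h(t_j)=0\quad(h\in P_{n-3}).
\end{equation}

Let $W_a$ be the space of symmetric polynomials $u(x,y)$ of degree at most $a$ in each variable. It has dimension $\binom{a+2}2$, and it contains $\ell_U(x,y):=\pi_U(x)\pi_U(y)$ when $|U|\le a$. We write $u(ij)$ for $u(t_i,t_j)$, and we let $W_a^M$ be the subspace on which $u(e)=0$ for all $e\in M$.

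An element $F$ of $W_a\otimes W_a$ is a polynomial $F(x,y;x',y')$, so it has a value $F(e,f)$ at each ordered pair of edges. Its \emph{restriction to the vertex} $i$ is
\[
F_i(y,z)=F(t_i,y;t_i,z)\in P_a\otimes P_a .
\]
We use $\Sym^2$ and $\Lambda^2$ for the spaces of symmetric and skew-symmetric tensors.

\subsection{The intersection identity}

A \emph{flow} is an antisymmetric function $\alpha$ on directed edges with $\sum_j\alpha(ij)=0$ at each vertex $i$. A flow has a \emph{potential}: a function on the faces of $D$, unique up to an additive constant, that increases by $\alpha(ij)$ when we cross $ij$ from right to left. By~\eqref{eq:lag}, each $u\in W^M_{n-3}$ gives a flow $\alpha(ij)=\lambda_{ij}u(ij)$ on $K_n-M$.

Cut the rotation at $i$ to get a linear order $\prec$. Let $\sgn_i(j,l)$ be $1$, $0$, or $-1$ according as $j\prec l$, $j=l$, or $j\succ l$. Summing over neighbors $j,l$ of $i$, define
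\[
B_i(g)=\sum_{j,l}\sgn_i(j,l)\,\lambda_{ij}\lambda_{il}\,g(t_j,t_l).
\]
We apply $B_i$ only to polynomials $g\in P_{n-3}\otimes P_{n-3}$ that, if $i$ is matched, vanish when either variable equals $t_{i'}$. By~\eqref{eq:lag}, the array $Z(j,l)=\lambda_{ij}\lambda_{il}g(t_j,t_l)$ then has zero row and column sums. It follows that $B_i(g)$ does not depend on where the rotation is cut, and that
\begin{equation}\label{eq:tri}
B_i(g)=-2\sum_{j\succ l}Z(j,l)-\sum_jZ(j,j).
\end{equation}
Interchanging the two variables of $g$ changes the sign of $B_i(g)$.

\begin{lemma}\label{lem:id}
There are nonzero numbers $\mu(e,f)=-\mu(f,e)$, for $(e,f)\in X$, such that every $G\in W^M_{n-3}\otimes W^M_{n-3}$ satisfies
\[
\sum_{(e,f)\in X}\mu(e,f)G(e,f)+\sum_iB_i(G_i)=0 .
\]
\end{lemma}

\begin{proof}
Turn the crossings into vertices. Let $\alpha$ and $\beta$ be flows, and let $\varphi$ be a potential of $\beta$. At a vertex of degree $d$, let $\alpha_j,\beta_j$ be their outward values in counterclockwise order. Write $\beta_j=\varphi_j-\varphi_{j-1}$, where $\varphi_0,\varphi_1,\dots,\varphi_d=\varphi_0$ are the potentials of the surrounding faces. Then
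\[
\sum_{j<l}(\alpha_j\beta_l-\alpha_l\beta_j)=\sum_j\alpha_j(2\varphi_0-\varphi_{j-1}-\varphi_j)=-\sum_j\alpha_j(\varphi_{j-1}+\varphi_j).
\]
The two ends of an edge contribute opposite amounts on the right, so the sum over all vertices is zero. At a crossing of directed edges $e$ and $f$, the left side equals $\pm2(\alpha(e)\beta(f)-\alpha(f)\beta(e))$. Taking $\alpha=\lambda u$ and $\beta=\lambda v$ proves the lemma for $G=u\otimes v$, with $\mu(e,f)=\pm2\lambda_e\lambda_f$. The general case follows by linearity.
\end{proof}

\subsection{Two vanishing lemmas}

\begin{lemma}\label{lem:inj}
Let $F\in W_a\otimes W_a$ vanish on $X$, and let $F_i=0$ for all $i$. Then $F=0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $2a\le n-1$ and $F\in W_a^M\otimes W_a^M$;
\item[\rm(ii)] $2a\le n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) for arbitrary distinct numbers $t_i$, which is all that Lemma~\ref{lem:id} needs. Take a counterexample with $a$ minimal. The polynomial $F(x,y;x,z)$ has degree less than $n$ in $x$ and vanishes at every $x=t_i$, so it is zero. By symmetry, $F=\Omega F'$, where
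\[
\Omega=(x-x')(x-y')(y-x')(y-y').
\]
Since $\Omega(e,f)\neq0$ for disjoint edges, $F'$ vanishes on $X$. Since $\Omega(e,\cdot)$ and $\Omega(\cdot,e)$ are nonzero polynomials, $F'\in W^M_{a-2}\otimes W^M_{a-2}$. We show that $F'_i=0$ for all $i$, contradicting minimality.

Fix $i$. If it is matched, insert $i'$ anywhere in its rotation; this is harmless, because $F_i'$ vanishes when either variable is $t_{i'}$. Fix $q\ne i$ and $1\le k\le a-1$. Let $I$ consist of the first $k$ successors and the first $a-k$ predecessors of $q$ in the rotation. Let $J$ consist of $q$ and $a-1$ other elements of $V-i-I$, which exist since $2a\le n-1$. The polynomial
\[
G=F'\cdot(\ell_{V-i-I}\otimes\ell_{V-i-J})\in W^M_{n-3}\otimes W^M_{n-3}
\]
vanishes on $X$. As $I$ and $J$ are disjoint, $G_v=0$ for $v\ne i$. Hence $B_i(G_i)=0$ by Lemma~\ref{lem:id}.

The array $Z$ of $G_i$ is supported on $I\times J$. Cut the rotation just before the interval $I\cup\{q\}$. Then~\eqref{eq:tri} says that $\sum_jZ(j,q)=0$, where $j$ runs over the first $k$ successors of $q$. By induction on $k$, we get $F'_i(t_j,t_q)=0$ for the first $a-1$ successors $j$. Thus $F'_i(\cdot,t_q)=0$, as its degree is at most $a-2$. This holds for all $q\ne i$, so $F'_i=0$.

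Statement (ii) asserts that a certain matrix, whose entries are rational polynomials in the $t_i$, has full column rank. It is enough to check this for one choice of the $t_i$. Choose them distinct, with $t_i+t_{i'}=0$ for all $ii'\in M$, and apply (i) to $(x+y)(x'+y')F$.
\end{proof}

From now on, fix integers $0\le a\le b$ with
\[
a+b=n-3,\qquad 2b\le n-1,\qquad\text{and}\quad a<b\ \text{ if } M\ne\emptyset .
\]
If $i$ is unmatched, put $P_b^i=P_b$ and $\omega_{ij}=\lambda_{ij}$. If $i$ is matched, put $P_b^i=(y-t_{i'})P_{b-1}$ and $\omega_{ij}=(t_j-t_{i'})\lambda_{ij}$. Call $g\in P_a\otimes P_a$ \emph{null at} $i$ if $B_i(gh)=0$ for all $h\in P_b^i\otimes P_b^i$. The degree $d$ of $i$ is $n-1$ or $n-2$, and our assumptions give $d\ge2a+2$.

\begin{lemma}\label{lem:local}
Let $g$ be null at a vertex $i$ of degree $d$.
\begin{itemize}
\item[\rm(i)] If $d>2a+2$, or if $g(t_j,t_j)=0$ for all neighbors $j$ of $i$, then $g=0$.
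\item[\rm(ii)] If $d=2a+2$ and the edges $ij$ and $il$ are opposite, then $\omega_{ij}g(t_j,t_j)+\omega_{il}g(t_l,t_l)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Label the neighbors of $i$ by the integers modulo $d$, in cyclic order. For a set $I$ of $a+2$ neighbors, let $h_I=\pi_{V-i-I}$. This polynomial lies in $P_b^i$, and among the neighbors it is nonzero exactly on $I$.

(i) Fix a neighbor $p$ and $0\le k\le a+1$, with $k\ge1$ if $d=2a+2$. Put $q=p-k$, $I=\{p-a-1,\dots,p\}$, and $J=\{q,\dots,q+a+1\}$. The integers from $p-a-1$ to $q+a+1$ number $2a+3-k\le d$, so they are distinct modulo $d$. Cut the rotation just before $I$, and apply~\eqref{eq:tri} to $g\cdot(h_I\otimes h_J)$. This gives
\[
2\sum_{q\le l<j\le p}Z(j,l)+\sum_{q\le j\le p}Z(j,j)=0,
\]
where each $Z(j,l)$ is a nonzero multiple of $g(t_j,t_l)$. If $d>2a+2$, the case $k=0$ shows that $g(t_p,t_p)=0$. Under either hypothesis, induction on $k$ now gives $g(t_p,t_{p-k})=0$ for all $p$ and all $0\le k\le a+1$. So $g(t_p,\cdot)=0$ for all $p$, and $g=0$.

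(ii) Write the rotation as $l,R,j,L$, where $|L|=|R|=a$. Take $I=R\cup\{j,l\}$ and $J=L\cup\{j,l\}$, and let $Z$ be the array of $g\cdot(h_I\otimes h_J)$. Its only nonzero entries below the diagonal lie in column $l$, and they add up to $-Z(l,l)$. So~\eqref{eq:tri} gives $Z(l,l)=Z(j,j)$.

For $v\in\{j,l\}$ we have $Z(v,v)=\omega_{iv}^2\,\pi_{L\cup R}(t_v)\,g(t_v,t_v)$. By~\eqref{eq:lag}, $\omega_{ij}\pi_{L\cup R}(t_j)=-\omega_{il}\pi_{L\cup R}(t_l)\ne0$. The claim follows.
\end{proof}

\subsection{The dimension count}

Let $\cS=\Sym^2W_a$ and $\cA=\Lambda^2W_b^M$. Choose $X_0\subseteq X$ containing one ordering of each crossing pair, and put
\[
E=\Real^{X_0}\oplus\bigoplus_i\Sym^2P_a,\qquad E'=\Real^{X_0}\oplus\bigoplus_i\Lambda^2P_b^i .
\]
The map $\ev(F)=(F|_{X_0},(F_i)_{i\in V})$ sends $\cS$ to $E$ and $\cA$ to $E'$. We pair $E$ with $E'$ by
\[
\bigl\langle(\phi,(g_i)),(\psi,(h_i))\bigr\rangle=2\sum_{x\in X_0}\mu(x)\phi(x)\psi(x)+\sum_iB_i(g_ih_i).
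\]
Finally, let $\cK$ be the space of those $F\in\cS$ that vanish on $X$ and for which $F_i$ is null at $i$, for all $i$. Lemmas~\ref{lem:local}(i) and~\ref{lem:inj}(ii) give two facts about it:
\begin{itemize}
\item[(K1)] an element $F\in\cK$ is determined by the values $F(e,e)$ on the edges $e$ of $D$;
\item[(K2)] $\cK=0$ if all degrees exceed $2a+2$.
\end{itemize}

\begin{lemma}\label{lem:dim}
We have
\[
\Cr(D)\ge\dim\cS+\dim\cA-\sum_i\dim\Lambda^2P_b^i-\dim\cK .
\]
If equality holds, then every vector of $E'$ orthogonal to $\ev(\cS)$ lies in $\ev(\cA)$.
\end{lemma}

\begin{proof}
Since $B_i$ vanishes on symmetric polynomials, a symmetric $g$ is null at $i$ exactly when it is orthogonal to $\Lambda^2P_b^i$. So $\cK$ consists of the $F\in\cS$ for which $\ev(F)$ is orthogonal to all of $E'$. Therefore $\ev(\cS)^\perp\subseteq E'$ has dimension $\dim E'-\dim\cS+\dim\cK$.

Lemma~\ref{lem:id}, applied to products $FG$ with $F\in\cS$ and $G\in\cA$, shows that $\ev(\cA)\subseteq\ev(\cS)^\perp$. By Lemma~\ref{lem:inj}(i), $\ev$ is injective on $\cA$. Comparing dimensions proves both claims.
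\end{proof}

\section{Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}}\label{sec:sides}

Throughout this section $M=\emptyset$ and $\Cr(D)=H(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $n=2m$, and take $(a,b)=(m-2,m-1)$. By (K2), $\cK=0$. The right side in Lemma~\ref{lem:dim} is
\begin{equation}\label{eq:even}
\binom{\binom m2+1}2+\binom{\binom{m+1}2}2-2m\binom m2=\binom m2\binom{m-1}2=H(n),
\end{equation}
so equality holds in that lemma.

Fix $i\ne j$, and write $L=L(i,j)$, $R=R(i,j)$, $L'=L(j,i)$, $R'=R(j,i)$. Put
\[
g=\pi_L\otimes\pi_R-\pi_R\otimes\pi_L,\qquad g'=\pi_{L'}\otimes\pi_{R'}-\pi_{R'}\otimes\pi_{L'} .
\]
Let $h\in\Sym^2P_{m-2}$, and write the rotation at $i$ as $R,j,L$. The array of $h\cdot(\pi_L\otimes\pi_R)$ is supported on $(R\cup\{j\})\times(\{j\}\cup L)$. Hence~\eqref{eq:tri} gives
\[
B_i(hg)=2B_i\bigl(h\cdot(\pi_L\otimes\pi_R)\bigr)=-2\lambda_{ij}^2\,\pi_{V-i-j}(t_j)\,h(t_j,t_j)=-2w_i\lambda_{ij}\,h(t_j,t_j).
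\]
In the same way, $B_j(hg')=-2w_j\lambda_{ji}\,h(t_i,t_i)$.

Let $\eta\in E'$ have component $g/w_i$ at $i$, component $g'/w_j$ at $j$, and no other nonzero components. For every $F\in\cS$,
\[
\langle\ev(F),\eta\rangle=-2(\lambda_{ij}+\lambda_{ji})F(ij,ij)=0 .
\]
By Lemma~\ref{lem:dim}, $\eta=\ev(G)$ for some $G\in\Lambda^2W_{m-1}$. Now $G(x,y;x,z)$ has degree at most $n-2$ in $x$, so~\eqref{eq:lag} gives
\[
0=\sum_vw_vG_v=g+g'.
\]
Taking the coefficient of $y^0z^{m-1}$, we obtain
\[
\prod_{v\in L}t_v+\prod_{v\in L'}t_v=\prod_{v\in R}t_v+\prod_{v\in R'}t_v .
\]
The $t_v$ are algebraically independent and $L\ne R$. Therefore $L=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $n=2s+1$, and take $a=b=s-1$. Write $W=W_{s-1}$ and $N=\dim W=\binom{s+1}2$. Lemma~\ref{lem:dim} reads
\[
\Cr(D)\ge N^2-n\binom s2-\dim\cK=H(n)+N-\dim\cK,
\]
so $\dim\cK\ge N$. For $F\in\cK$ put $\delta(ij)=\frac12\lambda_{ij}F(ij,ij)$. By Lemma~\ref{lem:local}(ii), $\delta$ is constant along each directed straight trail. By (K1), there are $N$ edges on which the values of $\delta$ can be prescribed freely. So we may fix $F\in\cK$ such that $|\delta|$ takes at least $N$ distinct positive values.

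\medskip
\noindent\emph{Step 1: an operator for each face.}
For $u\in W$ and an edge $f$, the polynomial $u\cdot F(\cdot,f)$ lies in $W_{n-3}$. Thus
\[
\alpha^{u,f}(ij)=\lambda_{ij}\,u(ij)\,F(ij,f)
\]
is a flow. It vanishes on the edges that cross $f$, so its potential is constant along each of the two sides of $f$. Given a face $p$, normalize the potential to vanish at $p$, and let $(Y_pu)(f)$ be the average of these two constants.

Suppose that the faces $p$ and $q$ share a segment of the directed edge $e=ij$, with $p$ on the right and $q$ on the left. The definition gives
\begin{gather}
(Y_pu)(e)=\delta(ij)\,u(e),\qquad (Y_qu)(e)=-\delta(ij)\,u(e),\label{eq:Y1}\\
Y_pu-Y_qu=\lambda_{ij}\,u(e)\,F(e,\cdot).\label{eq:Y2}
\end{gather}

We claim that the function $Y_pu$ on the edges is given by an element of $W$. Fix a vertex $i$, and first let $p$ be the face in the corner where the rotation at $i$ is cut. Going counterclockwise around $i$, we find
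\begin{equation}\label{eq:Y3}
(Y_pu)(il)=\delta(il)\,u(il)+\sum_{j\prec l}\lambda_{ij}\,u(ij)\,F(ij,il)=\frac12\sum_j\sgn_i(j,l)\,\alpha^{u,il}(ij).
\end{equation}
Since $F_i$ is null, it follows that $\sum_l\lambda_{il}h(t_l)(Y_pu)(il)=0$ for all $h\in P_{s-1}$. The vectors $(h(t_l))_{l\ne i}$ form an $s$-dimensional subspace of $\Real^{2s}$. By~\eqref{eq:lag}, this subspace is its own orthogonal complement with respect to the weights $\lambda_{il}$. Hence $(Y_pu)(il)$ is a polynomial in $t_l$ of degree at most $s-1$. By~\eqref{eq:Y2}, the same then holds for every face $p$.

Now choose a set $U$ of $s+1$ vertices. The polynomials $\ell_{U\setminus e}$, for edges $e\subset U$, show that an element of $W$ can take arbitrary values on the $N$ edges inside $U$. It is therefore determined by these values. Subtract from $Y_pu$ the element of $W$ that agrees with it inside $U$. At each vertex of $U$, the difference is a polynomial of degree at most $s-1$ with $s$ zeros, so it vanishes on all edges at that vertex. It then has $s+1$ zeros at each remaining vertex, and so it vanishes on all edges. This proves the claim, and we regard $Y_p$ as a linear operator on $W$.

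\medskip
\noindent\emph{Step 2: the spectrum.}
Let $p,q,e$ be as in~\eqref{eq:Y1}, and consider the hyperplane $W^e=\{u\in W:u(e)=0\}$. By~\eqref{eq:Y1} and~\eqref{eq:Y2}, the operators $Y_p$ and $Y_q$ preserve $W^e$, agree on it, and act on $W/W^e$ as $\delta(ij)$ and $-\delta(ij)$. Thus the multiset of absolute values of the $N$ eigenvalues of $Y_p$ does not depend on $p$, and it contains $|\delta(e)|$ for every edge $e$. By the choice of $F$, it consists of $N$ distinct positive numbers. In particular all eigenvalues are simple.

Two crossing edges $e,f$ border a common face $p$. Evaluations at $e$ and at $f$ are linearly independent functionals, because $W$ contains $1$, $x+y$, and $xy$. By~\eqref{eq:Y1} they are eigenvectors of the transpose of $Y_p$. Hence $|\delta(e)|\ne|\delta(f)|$.

Next, consider $s$ consecutive edges at a vertex $i$, and let $p$ be the face in the corner just before them. Evaluations at these edges are linearly independent, since the edges lie inside a set of $s+1$ vertices. By~\eqref{eq:Y3}, the transpose of $Y_p$ acts on their span by a triangular matrix with diagonal entries $\delta(il)$. So $|\delta|$ takes distinct values on these edges. Consequently, two edges at $i$ have the same value of $|\delta|$ only if they are opposite.

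It follows that each straight trail is a cycle drawn without self-crossings. Moreover, every other edge that meets it has a different value of $|\delta|$.

\medskip
\noindent\emph{Step 3: the eigenvectors.}
Let $\gamma=v_1v_2\dots v_g$ be a directed straight cycle, with indices modulo $g$, and let $\nu$ be the value of $\delta$ along it. Put $L_k=L(v_k,v_{k+1})$ and $R_k=R(v_k,v_{k+1})$. Take a face $p$ that borders $\gamma$ on the left. By~\eqref{eq:Y1}, $Y_p$ has an eigenvector $u$ with eigenvalue $-\nu$.

If an edge $f$ borders $p$ and $|\delta(f)|\ne|\nu|$, then~\eqref{eq:Y1} forces $u(f)=0$. By~\eqref{eq:Y2}, $u$ is then an eigenvector, with the same eigenvalue, for the face on the other side of $f$. Walking along the left side of $\gamma$, we cross only edges of this kind. So $u$ is an eigenvector for every face that we visit, and it vanishes on the $s-1$ edges from $v_k$ to $L_k$, for every $k$.

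On the other hand, $u(e)\ne0$ for each edge $e$ of $\gamma$. Otherwise $-\nu$ would be an eigenvalue on both $W^e$ and $W/W^e$, and it would not be simple. Therefore
\begin{equation}\label{eq:u}
u(t_{v_k},y)=c_k\,\pi_{L_k}(y),\qquad c_k\ne0,\qquad\text{for all }k .
\end{equation}
The right side of $\gamma$ gives, in the same way, an element of $W$ that satisfies~\eqref{eq:u} with $R_k$ in place of $L_k$.

\medskip
\noindent\emph{Step 4: one side is constant.}
Consider three consecutive vertices, say $v_1,v_2,v_3$, and write $\tau_k=t_{v_k}$. The sets $L_1$ and $R_1$ are disjoint, so one of them omits $v_3$. Suppose that $L_1$ does. Then $u$ is nonzero on all three edges of the triangle $v_1v_2v_3$. By~\eqref{eq:u}, the sets $L_1,L_2,L_3$ are disjoint from $\{v_1,v_2,v_3\}$. Computing the product of these three values of $u$ in two ways, and cancelling $c_1c_2c_3$, we get
\[
\pi_{L_1}(\tau_2)\,\pi_{L_2}(\tau_3)\,\pi_{L_3}(\tau_1)=\pi_{L_2}(\tau_1)\,\pi_{L_3}(\tau_2)\,\pi_{L_1}(\tau_3).
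\]
Algebraic independence and unique factorization give $L_1=L_2=L_3$. If instead $R_1$ omits $v_3$, we get $R_1=R_2=R_3$.

Thus at any three consecutive vertices either the sets $L_k$ agree or the sets $R_k$ agree. This settles the case $g=3$. If $g\ge4$, then we cannot have both $L_k=L_{k+1}$ and $R_k=R_{k+1}$, because the complement of $L_k\cup R_k$ is $\{v_{k-1},v_k,v_{k+1}\}$. So the same alternative holds all around $\gamma$. Reversing $\gamma$ if necessary, all the sets $L_k$ are equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

\begin{proof}[Proof of the lower bound]
Let $D$ be a good drawing of $K_n-M$. We apply Lemma~\ref{lem:dim}, using that $\dim W_b^M\ge\binom{b+2}2-r$.

For $n=2s+1$ take $(a,b)=(s-2,s)$. Then $\cK=0$ by (K2), and
\begin{align*}
\Cr(D)&\ge\binom{\binom s2+1}2+\binom{\binom{s+2}2-r}2-(n-2r)\binom{s+1}2-2r\binom s2\\
&=H(n)-r\binom s2+\binom r2 .
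\end{align*}

For $n=2m$ take $(a,b)=(m-2,m-1)$. Using~\eqref{eq:even}, we get
\begin{align*}
\Cr(D)&\ge\binom{\binom m2+1}2+\binom{\binom{m+1}2-r}2-(n-2r)\binom m2-2r\binom{m-1}2-\dim\cK\\
&=H(n)-r\binom{m-1}2+\binom r2-\dim\cK .
\end{align*}
It remains to show that $\dim\cK\le\binom r2$.

Let $F\in\cK$. By Lemma~\ref{lem:local}(i), $F(e,e)=0$ whenever $e$ has an unmatched end. By Lemma~\ref{lem:local}(ii), the values $F(e,e)$ on two opposite edges at a matched vertex are fixed nonzero multiples of each other. So the edges with $F(e,e)\ne0$ form straight trails through matched vertices. On each such trail, one value determines the others.

None of these trails is a triangle $ijk$. Indeed, multiplying the three relations at its vertices would give
\[
(t_j-t_{i'})(t_k-t_{j'})(t_i-t_{k'})=(t_k-t_{i'})(t_i-t_{j'})(t_j-t_{k'}),
\]
contrary to algebraic independence. There are $4\binom r2$ edges of $K_n-M$ with both ends matched, so at most $\binom r2$ trails can occur. By (K1), $\dim\cK\le\binom r2$.
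\end{proof}

\begin{proof}[Proof of the upper bound]
We follow Mohar's construction~\cite{Mohar}. Let $k=\lfloor n/2\rfloor$, and let $p_i$ be the unit vector in the direction $(1,i,i^2)$, for $1\le i\le k$. Place vertices at the points $\pm p_i$, and join all nonantipodal pairs by geodesics. These edges fill $\binom k2$ great circles and have $6\binom k4$ crossings. Half of a great circle, going from $p_i$ to $-p_i$ and containing no other vertex, crosses exactly $\binom{k-1}2$ of these edges.

For even $n$, join $k-r$ of the antipodal pairs, using for the pair $\pm p_i$ the half circle in the direction $q_i=(0,1,2i)$. These half circles are pairwise disjoint, since $\det(p_i,p_j,q_i)$ and $\det(p_i,p_j,q_j)$ have opposite signs. The number of crossings is $6\binom k4+(k-r)\binom{k-1}2=H(n)-r\binom{k-1}2$.

For odd $n$, add a vertex at a generic point $z$ and join it to all the others by geodesics. Its edges form $k$ half circles through $z$. Join $k-r$ of the antipodal pairs by the half circles through $-z$. These cross no edge at $z$, and after a small perturbation near $-z$ any two of them cross once. The number of crossings is $6\binom k4+(2k-r)\binom{k-1}2+\binom{k-r}2=H(n)-r\binom k2+\binom r2$.
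\end{proof}

\section{Concluding remarks}

For $n=2s+1$, the chirotope in Theorem~\ref{thm:main} is never unique. The proof of Theorem~\ref{thm:odd} gives at least $N=\binom{s+1}2$ straight cycles, and $K_n$ has $4N-s$ edges. So at least $s$ of these cycles are triangles. By Step~4, each straight triangle can be directed either way, and thus at least $2^s$ balanced chirotopes induce the same rotation system.

Our arguments use the exact equality $\Cr(D)=H(n)$, and they do not give a stability theorem. We do not know whether a good drawing with $H(n)+o(n^4)$ crossings must have only $o(n^5)$ nonconvex subdrawings of $K_5$.

Finally, Harborth~\cite{Harborth} constructed drawings with few crossings of all complete multipartite graphs, and it is natural to ask whether they are always crossing-minimal. Theorem~\ref{thm:matching} determines the crossing number only when all parts have size at most two. For larger parts, we have not been able to prove the required analogue of Lemma~\ref{lem:inj}.

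\end{document}
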